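# The exact complexity of the linear-time nominal μ-calculus Bar-μTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of satisfiability, validity, refinement and model checking for Bar-μTL, under both global and local freshness. Validity under local freshness, previously known to be in 2ExpSpace, is PSpace-complete. Model checking and refinement under local freshness are 2ExpSpace-complete, and the other problems are ExpSpace-complete. Model checking is one exponential cheaper when the model has boundedly many names, even for unrestricted formulas. We also find the optimal dependence on the number of names in the formula, and extend the results to infinite words.

## 1. Known and new results

Hausmann, Milius and Schröder [1] introduced Bar-μTL over finite words. Their main theorem places satisfiability, global validity and global refinement in ExpSpace. It places model checking and local validity in 2ExpSpace. They left local refinement and infinite words open.

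The best later bounds are due to Frank, Hausmann, Milius, Schröder and Urbat [2]. They lowered global model checking to ExpSpace. Their inclusion algorithm gives 2ExpSpace for local refinement and again for local model checking. The bounds in [1, 2] drop by one exponential when the numbers of names are fixed. We know of no earlier lower bounds matching the ExpSpace or 2ExpSpace bounds.

The *degree* of a formula is the number of names in it. Completeness refers to polynomial-time reductions.

**Theorem 1.** *Over finite words, the problems have the following complexity.*

| Problem | Previous upper bound | Complete for | With degree at most a fixed $k\ge1$, complete for |
|---|---|---|---|
| Local validity | 2ExpSpace | **PSpace** | PSpace |
| Satisfiability; global validity, refinement, model checking | ExpSpace | **ExpSpace** | PSpace |
| Local refinement, local model checking | 2ExpSpace | **2ExpSpace** | ExpSpace |

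*Over infinite words, with arbitrarily nested least and greatest fixpoints, the completeness results of the last two rows also hold, and local validity is in P.*

**Theorem 2.** *Let $\varphi$ have length $m$ and degree $k$, and let the model $A$ use $d$ names. Put $Q=m(k+1)^{\min(d,k+1)}$. Over finite or infinite words,*

- *global model checking takes space $(Q+\log|A|)^{O(1)}$;*
- *local model checking takes space $2^{Q^{O(1)}}|A|^{O(k)}$.*

*For fixed $d\geq1$ and unrestricted formulas, these problems are PSpace-complete and ExpSpace-complete, respectively.*

**Theorem 3.** *Let $N$ be the input length and $k$ the largest degree of an input formula. Over finite or infinite words, the problems in the second and third rows of the table can be solved in space*
$$2^{O(k\log k)}N^{O(1)}\qquad\text{and}\qquad 2^{2^{O(k\log k)}N^{O(1)}},$$
*respectively. For none of them can $O(k\log k)$ be replaced by $o(k\log k)$. This is unconditional.*

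Our reduction also shows that the ExpSpace bounds of Schröder, Kozen, Milius and Wißmann [3, Theorem 7.1 and Corollary 7.4] are tight.

**Corollary 4.** *Inclusion of bar NFAs is ExpSpace-complete under both global and local freshness.*

Automata on infinite bar strings were introduced in [4], and an alternating parity version is under development [5]. For infinite words, our claim of novelty concerns the exact complexity rather than decidability. Passing to a small finite alphabet follows the approach of [2, 4].

The main idea behind the lower bounds is that a formula can bind the same $k$ data values to its names in $k!$ different orders. The choice of order acts as a quantifier over $\Theta(k\log k)$ bits.

## 2. Preliminaries

We treat finite and infinite words together. Accordingly, "automaton" means NFA or nondeterministic Büchi automaton.

### Bar strings

Fix a countably infinite set $\mathbb A$ of names. We write $\hat a$ for the *bar name* written $|a$ in [1]. For $C\subseteq\mathbb A$, put $\hat C=\{\hat a:a\in C\}$. A *string over $C$* is a word on the alphabet $C\cup\hat C$.

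If position $i$ carries $a$ or $\hat a$, its *binder* is the last position $j\le i$ carrying $\hat a$. A string is *closed* if every position has a binder. The *pattern* $[s]$ of a closed string $s$ is the function sending each position to its binder. Closed strings are α-equivalent exactly when they have the same pattern. For infinite strings, α-equivalence is defined prefix by prefix [4]. Thus the closed bar languages of [1] are sets of patterns.

### The logic

Formulas are given by
$$\varphi::=\epsilon\mid\neg\epsilon\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond_\sigma\varphi\mid\Box_\sigma\varphi\mid Y\mid\mu Y.\varphi\mid\nu Y.\varphi
\qquad(\sigma\in\mathbb A\cup\hat{\mathbb A}).$$
Fixpoint variables must be guarded by modalities. Input formulas have no free fixpoint variables, and every $a$-modality lies in the scope of an $\hat a$-modality. Negation is defined by dualization, and $\top=\epsilon\vee\neg\epsilon$. We measure formulas by their written length, so our lower bounds do not depend on sharing subformulas.

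For a pattern $w$, let $T(w)$ be the following edge-labelled tree:

- Its nodes are the finite closed strings whose pattern is a prefix of $w$.
- There is a $\sigma$-edge from $r$ to $r\sigma$ whenever both are nodes.
- The proposition $\epsilon$ holds at $r$ iff $|r|=|w|$.

We write $w\models\varphi$ if the root satisfies $\varphi$ in the ordinary modal μ-calculus, and $[\![\varphi]\!]$ for the set of such $w$. If $\varphi$ uses only names in $V$, only the subtree $T_V(w)$ of strings over $V$ matters. On finite words guarded fixpoints are unique, so $\nu$ can be replaced by $\mu$, giving the syntax of [1].

**Lemma 5.** *On finite words this is the semantics of [1].*

*Proof.* The definition in [1] is recursive and applies to possibly non-closed strings $s$. Fixpoints are unfolded, boxes are dual to diamonds, and:

- $s\models\Diamond_a\psi$ iff $s=av$ and $v\models\psi$;
- $s\models\Diamond_{\hat a}\psi$ iff $v\models(a\,b)\psi$ for some admissible pair $(b,v)$.

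Here $(a\,b)$ swaps names. The pair $(b,v)$ is admissible if $s\equiv_\alpha\hat bv$, and either $b=a$ or $b$ does not occur in $\psi$. The context parameter of [1] does not affect these clauses.

Define $T(s)$ by taking all strings α-equivalent to prefixes of $s$. The subtree of $T(av)$ at $a$ is $T(v)$, which gives the first clause.

An admissible pair exists iff $s$ starts with a bar name, that is, iff the root has an $\hat a$-edge. For any admissible pair, the subtree at $\hat b$ is $T(v)$. If $b\ne a$, then $\hat ar\equiv_\alpha\hat b\,((a\,b)r)$ for every $r$ not containing $b$. Hence the subtree at $\hat a$ satisfies $\psi$ iff $T(v)$ satisfies $(a\,b)\psi$.

The tree semantics therefore obeys the same recursive clauses. By guardedness, those clauses have a unique solution. ∎

### The decision problems

A *model* $A$ is an automaton over $C\cup\hat C$, with $C$ finite, that accepts only closed strings. On finite words these are the bar NFAs used in [1, 3] to represent regular nondeterministic nominal automata. Let $[\![A]\!]$ be the set of patterns of accepted strings.

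Under *global freshness*:

- $\varphi$ is satisfiable if $[\![\varphi]\!]\ne\emptyset$, and valid if every pattern satisfies it;
- refinement asks whether $[\![\psi]\!]\subseteq[\![\varphi]\!]$;
- model checking asks whether $[\![A]\!]\subseteq[\![\varphi]\!]$.

Under *local freshness*, each set $L$ of patterns is replaced by the data language
$$D(L)=\{\operatorname{ub}(s):s\text{ closed},\ [s]\in L\},$$
where $\operatorname{ub}$ erases bars. Local and global satisfiability coincide.

Write $w\sqsubseteq w'$ if $w'$ results from adding bars at some set $P$ of positions in a string with pattern $w$. The result depends only on $w$ and $P$. Indeed, the new binder of $i$ is the last position $j\le i$ that has the same old binder as $i$ and is either that binder or in $P$. Hence $\sqsubseteq$ is a partial order. The following observation goes back to [3].

**Lemma 6.** *$D(K)\subseteq D(L)$ iff for every $w\in K$ there is $w'\in L$ with $w\sqsubseteq w'$.*

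*Proof.* For a data word $u$, let $\tau(u)$ be the pattern obtained by barring the first occurrence of each name. The closed strings $s$ with $\operatorname{ub}(s)=u$ are exactly those obtained by adding further bars. So $u\in D(L)$ iff $\tau(u)\sqsubseteq w'$ for some $w'\in L$. The claim follows because every pattern has the form $\tau(u)$ and $\sqsubseteq$ is reflexive and transitive. ∎

### Standard results

Besides Savitch's theorem and the space hierarchy theorem, we use the following facts.

- Truth in the modal μ-calculus is characterized by its parity evaluation game [6].
- An alternating finite or parity word automaton of size $q$, possibly with moves that consume no input, has an equivalent nondeterministic automaton whose states have $q^{O(1)}$ bits. Its initial states, accepting states and transitions can be recognized in space $q^{O(1)}$ [7, 8].
- For NFAs and Büchi automata, nonemptiness is in NL and inclusion is in PSpace [9].

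## 3. Upper bounds

Fix $k\geq1$. Call a finite pattern *narrow* if it is the pattern of a string with at most $k$ names, and *wide* otherwise.

**Lemma 7.**

1. *Patterns with a common wide prefix satisfy the same formulas of degree at most $k$.*
2. *Let $|E|=k+1$. For every pattern $w$ there is a closed string $t$ over $E$, of the same length, such that one of the following holds:*
   - *all finite prefixes of $w$ are narrow, and $[t]=w$;*
   - *$t=t't''$, where $[t']$ is the shortest wide prefix of $w$ and $t''$ consists of bar names.*

*In part 2, $w\sqsubseteq[t]$, and the two patterns satisfy the same formulas of degree at most $k$.*

*Proof.* Let $V\subset E$ have $k$ elements. If $v$ is a wide prefix of $w$, then $T_V(w)$ has no node of length at least $|v|$. Its nodes are therefore determined by $v$, and $\epsilon$ is false at all of them. This holds for every set of $k$ names, proving part 1.

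Suppose all finite prefixes of $w$ are narrow. Then $w$ is the pattern of a string over $V$. For infinite $w$, this follows from König's lemma applied to $T_V(w)$.

Otherwise, let $v$ be the shortest wide prefix. Represent $v$ without its last position by a string over $V$, and let $e$ be the name in $E\setminus V$. If the last position of $v$ is its own binder, append $\hat e$. If it has an earlier binder $j$, rename all positions with binder $j$ to $e$, keeping their bars, and append $e$. This gives $t'$. Pad it with bar names to length $|w|$.

In this case $[t]$ is obtained from $w$ by barring all positions after $v$. Part 1 gives the final assertion. ∎

**The matching automaton.** For finite name sets $C,E$, consider a deterministic automaton that reads a string over $C$ and a string over $E$ in parallel. Its states are partial bijections $\theta\subseteq C\times E$, starting with $\emptyset$.

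- On $(\hat c,\hat e)$, it deletes the pairs with first component $c$ or second component $e$, then adds $(c,e)$.
- On $(c,e)$, it keeps its state if $(c,e)\in\theta$.
- In all other cases it blocks.

By induction, $(c,e)\in\theta$ iff the latest $\hat c$ and the latest $\hat e$ occur at the same position. So the automaton avoids blocking exactly when the two strings are closed and have the same pattern. It has at most $(|C|+1)^{|E|}$ states.

**Proposition 8.** *Let $|C|=d$, and let $\varphi,m,k,Q$ be as in Theorem 2. There is an automaton $B_{\varphi,C}$ that accepts a closed string $s$ over $C$ iff $[s]\models\varphi$. It has at most $2^{Q^{O(1)}}(d+1)^{k+1}$ states and can be explored in space $(Q+\log d)^{O(1)}$.*

*Proof.* Let $V$ be the set of names of $\varphi$.

*Case $d\le k+1$.* For closed $s$, map each node $r$ of $T_V([s])$ to $(|r|,\theta)$. Here $\theta$ is the state of the matching automaton for $V,C$ after reading $r$ and the corresponding prefix of $s$. This pair determines whether $\epsilon$ holds, which edges leave $r$, and the pairs assigned to their targets. The map is therefore a bisimulation onto a structure of such pairs.

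An alternating automaton plays the evaluation game on that structure while reading $s$. Its states are pairs $(\psi,\theta)$, with $\psi$ a subformula occurrence. Boolean and fixpoint moves consume no input, priorities are those of the evaluation game, and $\epsilon$ tests for the end of the input.

At a $\sigma$-modality, the automaton reads a letter $\sigma'$ and performs the matching step on $(\sigma,\sigma')$. If the input has ended or the step blocks, a diamond rejects and a box accepts. There are $O(m(k+1)^d)$ states. Removing alternation gives $B_{\varphi,C}$.

*Case $d>k+1$.* Take $|E|=k+1$. While reading $s$, guess a string $t$ over $E$ and run $B_{\varphi,E}$ on it.

Also maintain the set $R$ of states that the matching automaton for $V,E$ can reach on the current prefix of $t$, paired with any string over $V$. This set takes at most $Q$ bits and is updated deterministically. For a closed prefix, it is empty iff the pattern of that prefix is wide.

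Run the matching automaton for $C,E$ on $(s,t)$, up to and including the step at which $R$ becomes empty, if there is one. Reject if it blocks. After that step, guess only bar names.

In an accepting run, $t$ is closed and $[t]\models\varphi$. Either $[s]=[t]$ or they share a wide prefix, so $[s]\models\varphi$. Conversely, if $[s]\models\varphi$, Lemma 7 supplies a successful guess $t$. The size and space bounds follow from the three components. ∎

We can now prove the upper bounds in Theorems 2 and 3, and hence those in the last two rows of Theorem 1.

**Global model checking.** Test the intersection of $A$ and $B_{\neg\varphi,C}$ for emptiness, generating states as needed. This takes space $(Q+\log|A|)^{O(1)}$.

**Local model checking.** Obtain $B'$ from $B_{\varphi,C}$ by adding a parallel $c$-transition to each $\hat c$-transition. Adding bars preserves closedness. Thus $B'$ accepts a closed string $s$ iff $[s]\sqsubseteq w'$ for some $w'\models\varphi$. By Lemma 6, it suffices to test ordinary language inclusion of $A$ in $B'$. This takes space $2^{Q^{O(1)}}|A|^{O(k)}$.

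**Satisfiability, global validity and global refinement.** By Lemma 7, $\varphi$ is satisfiable iff $B_{\varphi,E}$ accepts a closed string, where $|E|=k+1$. Closedness is checked with $k+1$ bits. Validity and refinement amount to unsatisfiability of $\neg\varphi$ and $\psi\wedge\neg\varphi$.

**Local refinement.** Let $A$ accept the closed strings over $E$ whose patterns satisfy $\psi$. Lemmas 6 and 7 give $D([\![A]\!])=D([\![\psi]\!])$. So local refinement is local model checking against $A$. With $Q=N(k+1)^{k+1}$, Proposition 8 gives $|A|\le2^{Q^{O(1)}}$, and the total space is $2^{Q^{O(1)}}$.

## 4. Local validity

Let $o_r=[\hat z^r]$ for $r\le\omega$. This is the $\sqsubseteq$-greatest pattern of length $r$. By Lemma 6, over finite words,
$$\varphi\text{ is locally valid}\iff o_r\models\varphi\text{ for every }r<\omega.$$
The right side is *global* model checking against the one-name model $\hat z^*$. It is in PSpace by the upper bound in Theorem 2.

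Over infinite words, local validity is equivalent to $o_\omega\models\varphi$. The tree $T(o_\omega)$ is bisimilar to a single state with a loop for each bar name. A monotone function $f$ on $\{0,1\}$ has least fixpoint $f(0)$ and greatest fixpoint $f(1)$. We can therefore evaluate $\varphi$ in one pass, replacing μ-variables by false and ν-variables by true.

### Encoding computations

The following setup is used for all lower bounds. Fix a deterministic one-tape Turing machine $M$ whose head never moves left of its starting cell. For an input $I$, call $W$ *sufficient* if it exceeds both $|I|$ and the space used by at least $5$.

Write configurations as words of length $W$ over a fixed alphabet $\Gamma$, attaching the state to the scanned symbol. The input starts in the third cell, so the first two and last two cells stay blank. Repeat a halting configuration forever.

Let $\gamma_0\gamma_1\cdots$ be the concatenation of the configurations, with $\gamma_{-1}$ blank. There is a function $f$, depending only on $M$, such that
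$$\gamma_{i+W}=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})\qquad(i\ge0).\tag{1}$$
We may assume that $M$ accepts iff a designated symbol $\mathrm{acc}$ occurs.

### PSpace-hardness

The argument adapts the hardness of unary alternating automata [10] to formulas without sharing. Let $M$ use polynomial space, and choose a sufficient $W$ of polynomial size. Identify $\Gamma$ with $\{0,\dots,g-1\}$, and write $\Diamond$ for $\Diamond_{\hat z}$.

The formula $\mathrm{Mod}_t=\mu Z.(\Diamond^t\epsilon\vee\Diamond^gZ)$ holds of $o_r$ iff $r\equiv t\pmod g$. Put
$$\chi=\mu Y.\Bigl(\bigvee_{i=0}^{W}\Diamond^{gi+\gamma_i}\epsilon\ \vee\bigvee_{t=f(t_1,t_2,t_3)}\Bigl(\mathrm{Mod}_t\wedge\bigwedge_{j=1}^3\Diamond^{g(W+2-j)+t-t_j}Y\Bigr)\Bigr).$$
This formula is guarded, has polynomial length, and uses one name.

We show by induction on $i$ that $o_{gi+t}\models\chi$ iff $\gamma_i=t$, for $t\in\Gamma$. If $i\le W$, the word is too short for the conjunct $j=1$, so only the first disjunction can hold. If $i>W$, only the second can hold. Its $j$-th conjunct tests $\chi$ at length $g(i-W-2+j)+t_j$, so the claim follows from (1).

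Thus $\neg(\chi\wedge\mathrm{Mod}_{\mathrm{acc}})$ is locally valid iff $M$ does not accept $I$. This completes the first row of Theorem 1.

## 5. The remaining lower bounds

We first encode computations in LTL with quantified Boolean constants, using standard tilings and nested counters [11, 12]. We then embed that logic in Bar-μTL.

### 5.1 LTL with rigid bits

Consider nonempty finite words $u$ whose letters are sets of propositions. Write $u\subseteq u'$ if the words have equal length and inclusion holds at every position. We use LTL with strong next $\mathsf X$, until $\mathsf U$, and the derived operators $\mathsf F,\mathsf G$.

Formulas may also contain *rigid bits* $p=(p_1,\dots,p_n)$, whose values are the same at all positions. A *sentence* is a Boolean combination of expressions $\exists p.\alpha$, where $\alpha$ is an LTL formula evaluated at the first position. This includes $\forall p.\alpha$ and, by vacuous quantification, formulas without rigid bits.

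**Lemma 9.** *Fix $M$. Given $I$ and $n\ge1$, one can construct sentences $\Phi_1,K,\Phi_2$ with $n$ rigid bits, in time polynomial in $|I|+n$, such that:*

1. *If $2^n$ is sufficient, $\Phi_1$ is satisfiable iff $M$ accepts $I$.*
2. *If $2^{2^n}$ is sufficient, $M$ does not accept $I$ iff for every $u\models K$ there is $u'\supseteq u$ with $u'\models\Phi_2$.*

*Proof.* A *tile* is an element of $\Gamma^3$. Let $\mathcal H$ relate $(a,b,c)$ to all tiles $(b,c,d)$. Let $\mathcal V$ relate $t$ to all tiles with middle component $f(t)$.

For $i<W$, put $t_i=(\gamma_{i-1},\gamma_i,\gamma_{i+1})$. With $\ell=|I|+4$, the tiles $t_\ell,\dots,t_{W-1}$ all equal the blank triple $t_{\mathrm b}$. A *tiling* is a tile sequence whose length is a positive multiple of $W$, such that:

- it starts with $t_0\cdots t_{W-1}$;
- consecutive tiles are $\mathcal H$-related;
- tiles at distance $W$ are $\mathcal V$-related;
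- some tile has middle component $\mathrm{acc}$.

By (1) and induction, the middle components of a tiling are $\gamma_0,\gamma_1,\dots$. Conversely, an accepting computation gives a tiling. So a tiling exists iff $M$ accepts $I$.

Use one proposition for each tile. Write $\mathcal H(t)$ and $\mathcal V(t)$ for the disjunctions of the tiles to which $t$ is related. Let $\mathrm{Acc}$ be the disjunction of the accepting tiles, and let $\mathrm{One}$ say that exactly one tile holds at each position.

*Counting.* Add propositions $b_1,\dots,b_n$, and put
$$\mathrm{First}=\bigwedge_j\neg b_j,\qquad \mathrm{Last}=\bigwedge_j b_j,\qquad \mathrm{Eq}=\bigwedge_j(b_j\leftrightarrow p_j),$$
$$\mathrm{Count}=\mathrm{First}\wedge\mathsf G(\neg\mathsf X\top\to\mathrm{Last})\wedge
\mathsf G\Bigl(\mathsf X\top\to\bigwedge_j\bigl(\mathsf Xb_j\leftrightarrow(b_j\oplus\bigwedge_{i<j}b_i)\bigr)\Bigr).$$
Count says that the word consists of *segments* whose positions are numbered $0,\dots,2^n-1$. Under Count, the sentence
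$$\mathrm{Copy}(\alpha,\beta)=\forall p.\,\mathsf G\bigl(\mathrm{Eq}\wedge\alpha\to\neg\mathsf X(\neg\mathrm{Eq}\ \mathsf U\ (\mathrm{Eq}\wedge\neg\beta))\bigr)$$
says that whenever $\alpha$ holds at $i$, then $\beta$ holds at $i+2^n$, if that position exists.

*The non-vertical conditions.* Suppose $\mathrm{Cell}$ identifies the positions representing tiles, and $\mathrm{Row}$ identifies those starting a row of $W$ tiles. Put
$$\mathsf N\alpha=\mathsf X(\neg\mathrm{Cell}\ \mathsf U\ (\mathrm{Cell}\wedge\alpha)).$$
All tiling conditions except the one for $\mathcal V$ are expressed by
$$\begin{aligned}
\mathrm{Frame}(\mathrm{Cell},\mathrm{Row})={}&\mathrm{One}\wedge\bigwedge_{i<\ell}\mathsf N^it_i
\wedge\mathsf N^\ell\neg\bigl(\neg\mathrm{Row}\ \mathsf U\ (\neg\mathrm{Row}\wedge\mathrm{Cell}\wedge\neg t_{\mathrm b})\bigr)\\
&\wedge\bigwedge_t\mathsf G\bigl(\mathrm{Cell}\wedge t\to\neg\mathsf N\neg\mathcal H(t)\bigr)
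\wedge\mathsf F(\mathrm{Cell}\wedge\mathrm{Acc}).
\end{aligned}$$

*Part 1.* For $W=2^n$, each segment is a row. Take
$$\Phi_1=\mathrm{Count}\wedge\mathrm{Frame}(\top,\mathrm{First})\wedge\bigwedge_t\mathrm{Copy}(t,\mathcal V(t)).$$

*Part 2.* For $W=2^{2^n}$, each segment represents one tile. A new proposition $c$ spells its column number, least significant bit first. A proposition $e$ records the carry when that number is incremented. Put
$$\mathrm{Row}=\mathrm{First}\wedge(\neg c\ \mathsf U\ (\neg c\wedge\mathrm{Last})),$$
$$\begin{aligned}
\mathrm{Num}={}&\mathrm{Row}\wedge\mathsf G(\mathrm{First}\to e)\wedge\mathsf G\bigl(\neg\mathrm{Last}\to(\mathsf Xe\leftrightarrow(e\wedge c))\bigr)\\
&\wedge\mathrm{Copy}(c\oplus e,c)\wedge\mathrm{Copy}(\neg(c\oplus e),\neg c)
\wedge\mathsf G(\neg\mathsf X\top\to e\wedge c).
\end{aligned}$$
Under Count, Num says that column numbers start at $0$, increase by one modulo $W$, and end at $W-1$. Hence
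$$\mathrm{Good}=\mathrm{Count}\wedge\mathrm{Num}\wedge\mathrm{Frame}(\mathrm{First},\mathrm{Row})$$
expresses all tiling conditions except the one for $\mathcal V$.

Add two propositions $m_1,m_2$, called *marks*. Let Bad be the conjunction of
$$\bigwedge_{j=1,2}\mathsf G(m_j\to\mathrm{First}\wedge\neg\mathsf X\mathsf Fm_j),$$
$$\mathsf F\Bigl(m_1\wedge\mathsf X\bigl(\neg\mathrm{Row}\ \mathsf U\ (\mathrm{Row}\wedge(m_2\vee\mathsf X(\neg\mathrm{Row}\ \mathsf U\ (\neg\mathrm{Row}\wedge m_2))))\bigr)\Bigr),$$
$$\forall p.\,(\beta_1\leftrightarrow\beta_2),\qquad\text{where }\beta_j=\mathsf F\bigl(m_j\wedge(\neg\mathrm{Eq}\ \mathsf U\ (\mathrm{Eq}\wedge c))\bigr),$$
$$\bigvee_{(t,t')\notin\mathcal V}\bigl(\mathsf F(m_1\wedge t)\wedge\mathsf F(m_2\wedge t')\bigr).$$
Under Good, the first two conjuncts say that each mark selects exactly one segment, with $m_2$ in the row after $m_1$. The third says that the column numbers agree. The fourth says that the tiles violate $\mathcal V$.

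Finally, give every proposition $q$ other than the marks a companion $q'$. Put
$$\mathrm{Rail}=\mathsf G\bigwedge_q(q'\leftrightarrow\neg q),$$
$$K=\mathrm{Rail}\wedge\mathsf G\neg(m_1\vee m_2),\qquad
\Phi_2=\mathrm{Rail}\wedge(\neg\mathrm{Good}\vee\mathrm{Bad}).$$
If $u\subseteq u'$ and both satisfy Rail, they can differ only in their marks.

A tiling gives a word $u\models K\wedge\mathrm{Good}$ for which no marking satisfies Bad. Hence no $u'\supseteq u$ satisfies $\Phi_2$.

If there is no tiling, every $u\models K$ either violates Good or contains a violation of $\mathcal V$. In the first case take $u'=u$. In the second, mark the violation. ∎

### 5.2 Embedding into Bar-μTL

**Lemma 10.** *Fix propositions $q_1,\dots,q_h$ and $n$ rigid bits. In either the finite-word or infinite-word setting, there are a coding $u\mapsto\ulcorner u\urcorner$ into patterns, a formula $\mathrm{Format}$, and a translation $\Phi\mapsto\Phi^\dagger$ such that:*

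1. *$\ulcorner u\urcorner\sqsubseteq\ulcorner u'\urcorner$ iff $u\subseteq u'$.*
2. *$\mathrm{Format}$ defines exactly the set of all codes $\ulcorner u\urcorner$.*
3. *$\ulcorner u\urcorner\models\Phi^\dagger$ iff $u\models\Phi$.*

*There are two variants. Variant I uses $k$ names, where $k\log k=\Theta(n)$, and takes time polynomial in $|\Phi|+h+n$. Variant II uses one name and takes time polynomial in $|\Phi|+h+2^n$.*

*Proof.* For Variant I, choose the least $\lambda\geq1$ with $\lambda2^\lambda\geq n$, and put $\kappa=2^\lambda$. Let $S$ consist of the *items* $J=\{x_1,\dots,x_\kappa\}$ and the *separators* $y_0,\dots,y_{\kappa-1}$. For Variant II, put $S=\emptyset$.

Both variants use one further name $z$. In Variant I we have $k=2\kappa+1$, so $k\log k=\Theta(n)$.

**The coding.** An *ordering* $\pi$ is a word listing each name of $S$ once. Let $\hat\pi$ be its fully barred version, and fix one ordering $\pi_0$. Define two *fields*,
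$$F_\pi(0)=\pi\,z\hat zz,\qquad F_\pi(1)=\pi\,\hat z\hat zz.$$
A letter of $u$ is encoded by a *block* of $h$ fields, giving the values of $q_1,\dots,q_h$. Put
$$\mathrm{code}_\pi(u)=
\underbrace{\hat\pi_0\,\hat\pi\,\hat zz}_{\text{header}}\ \cdot\
(\text{blocks of }u)\ \cdot\
\underbrace{\pi\,zzz}_{\text{end marker}}\ \cdot\ \text{tail}.$$
The tail is empty for finite words and $\hat z^\omega$ for infinite words.

In every later copy of $\pi$, the $j$-th letter is bound by the $j$-th letter of $\hat\pi$. So the pattern of $\mathrm{code}_\pi(u)$ is independent of $\pi$. Call it $\ulcorner u\urcorner$. The initial $\hat\pi_0$ serves only to ensure that our formulas have no syntactically free names.

**Proof of 1.** The field for $1$ is the field for $0$ with one more bar. This proves the implication from right to left.

Conversely, suppose $\ulcorner u\urcorner\sqsubseteq\ulcorner u'\urcorner$. Every position barred in the first code is barred in the second. The middle $z$ of the second code's end marker is unbarred. If $|u|\ne|u'|$, that position in the first code is the barred middle of a field's last three letters, lies in the barred tail, or does not exist. Each case is impossible. Thus $|u|=|u'|$, and comparing fields gives $u\subseteq u'$.

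**Path formulas.** Put $\langle\sigma\rangle\psi=\Diamond_\sigma\psi$. For a finite set $\Lambda$ of letters, put
$$\langle\Lambda^*\rangle\psi=\mu Y.\Bigl(\psi\vee\bigvee_{\sigma\in\Lambda}\Diamond_\sigma Y\Bigr),$$
with $Y$ fresh. Concatenation inside angle brackets means composition of these operators.

Let $\Delta=S\cup\{z,\hat z\}$. Every node of every tree $T(w)$ has at most one outgoing $\Delta$-edge. If the next position is its own binder, that edge must be $\hat z$. Otherwise its label must be the name used at the binder. So each node has a unique maximal $\Delta$-path.

Define
$$\mathrm{Bit}(\psi)=\bigl(\langle z\hat zz\rangle\top\vee\langle\hat z\hat zz\rangle\top\bigr)\wedge\langle z^*\hat z\hat z^*z\rangle\psi.$$
The language $z^*\hat z\hat z^*z$ is prefix-free and contains both displayed three-letter words. Thus $\mathrm{Bit}(\psi)$ says that the $\Delta$-path starts with one of those words and that $\psi$ holds immediately afterwards. Note that $\psi$ occurs only once.

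**Proof of 2.** Put $\mathrm{Fld}_0(\psi)=\langle\pi_0\rangle\mathrm{Bit}(\psi)$. Let Tail be $\epsilon$ for finite words and $\nu Z.\Diamond_{\hat z}Z$ for infinite words. Define
$$\mathrm{Format}=\langle\hat\pi_0\hat\pi_0\hat zz\rangle\,
\mu Y.\,\mathrm{Fld}_0^h\bigl(Y\vee\langle\pi_0zzz\rangle\mathrm{Tail}\bigr).$$
This holds of $w$ iff $T(w)$ has a branch of length $|w|$ spelling $\mathrm{code}_{\pi_0}(u)$ for some nonempty finite $u$. Equivalently, $w=\ulcorner u\urcorner$.

**Proof of 3.** First consider the $\Delta$-path following the header of $\mathrm{code}_\pi(u)$ in $T(\ulcorner u\urcorner)$. It spells the rest of that string. Put
$$\mathrm{Fld}(\psi)=\langle S^*\rangle\mathrm{Bit}(\psi),\qquad
\mathrm{Next}(\psi)=\mathrm{Fld}^h(\mathrm{Fld}(\top)\wedge\psi).$$
At the start of a field, Fld advances by one field. At the start of the end marker, it fails. Hence, at the start of a block, $\mathrm{Next}(\psi)$ says that another block follows and that $\psi$ holds at its start.

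Translate LTL by preserving Boolean connectives and setting
$$q_j^\dagger=\mathrm{Fld}^{j-1}(\langle S^*\hat z\rangle\top),\qquad
(\mathsf X\alpha)^\dagger=\mathrm{Next}(\alpha^\dagger),$$
$$(\alpha\,\mathsf U\,\beta)^\dagger=\mu Y.\bigl(\beta^\dagger\vee(\alpha^\dagger\wedge\mathrm{Next}(Y))\bigr).$$

In Variant I, index the rigid bits by distinct pairs $(i,j)$ with $1\le i\le\kappa$ and $0\le j<\lambda$. An ordering $\pi$ determines a valuation $p(\pi)$ as follows. If $y_t$ is the last separator before $x_i$, then $p_{i,j}$ is bit $j$ of $t$. If no separator precedes $x_i$, then $p_{i,j}$ is false.

Every valuation arises in this way: list the separators, and insert each item in the gap after the separator encoding its desired bits. At the start of a block, $p_{i,j}$ is tested by
$$p_{i,j}^\dagger=\bigvee_{t:\ \text{bit }j\text{ of }t\text{ is }1}\langle S^*y_tJ^*x_i\rangle\top.$$
By induction on $\alpha$, the formula $\alpha^\dagger$ holds at the start of block $i$ on this path iff $\alpha$ holds at position $i$ of $u$ under $p(\pi)$.

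Finally, put
$$(\exists p.\alpha)^\dagger=\langle\hat\pi_0\,\hat S^*\,\hat zz\rangle\bigl(\mathrm{Fld}(\top)\wedge\alpha^\dagger\bigr).\tag{2}$$
The first unbarred position of a code is the last position of its header. So the nodes reached by the path expression in (2) are exactly the strings $\hat\pi_0\hat\rho\,\hat zz$ with $\rho\in S^{|S|}$.

If $\rho$ repeats a name, one of its binders is shadowed. The first field refers to every binder in $\hat\rho$, so the $\Delta$-path stops inside that field's list of names. Then $\mathrm{Fld}(\top)$ fails.

If $\rho$ has no repetition, it is an ordering. The conjunction in (2) then holds iff $u\models\alpha$ under $p(\rho)$. Since every valuation occurs, (2) expresses $\exists p.\alpha$. Boolean combinations are translated directly.

In Variant II, first replace each quantified formula by the disjunction of its $2^n$ instances. Then use the same translation with $S=\emptyset$.

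Each translation clause uses each argument once and adds polynomially many symbols. This gives the time bounds. All fixpoints are guarded, and the initial path expressions bind every name. ∎

### 5.3 Completing Theorems 1–3

Apply Lemma 10 to each part of Lemma 9, ordering the propositions so that each companion $q'$ immediately follows $q$.

For part 1, let $A_1$ accept all strings $\mathrm{code}_{\pi_0}(u)$. For part 2, let $A_2$ accept those with $u\models K$. Both models have polynomial size: it suffices to count positions within the header or a block and to remember the previous field's bit. They accept only closed strings.

When $2^n$ is sufficient,
$$M\text{ accepts }I
\iff\mathrm{Format}\wedge\Phi_1^\dagger\text{ is satisfiable}
\iff[\![A_1]\!]\not\subseteq[\![\neg\Phi_1^\dagger]\!].$$
Unsatisfiability reduces to global validity by negation, and validity is refinement with left side $\top$. This covers the second row of Theorem 1.

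When $2^{2^n}$ is sufficient, Lemmas 6, 9 and 10 give
$$M\text{ does not accept }I
\iff D([\![A_2]\!])\subseteq D([\![\mathrm{Format}\wedge\Phi_2^\dagger]\!]).$$
Also $[\![A_2]\!]=[\![\mathrm{Format}\wedge K^\dagger]\!]$. This covers both local model checking and local refinement.

Deterministic space classes are closed under complement. Variant I, with $n$ polynomial in $|I|$, therefore gives ExpSpace-hardness for the second row and 2ExpSpace-hardness for the third.

Variant II, with $n=O(\log|I|)$, gives PSpace-hardness and ExpSpace-hardness, respectively. Here the formulas and models use a single name. This completes Theorems 1 and 2.

For Theorem 3, let $j=|I|$. By the space hierarchy theorem, there are languages in
$$\mathrm{DSPACE}(2^j)\setminus\mathrm{DSPACE}(2^{j/2})
\quad\text{and}\quad
\mathrm{DSPACE}(2^{2^j})\setminus\mathrm{DSPACE}(2^{2^{j/2}}).$$
Use Variant I with $n=j+O(1)$, applying the first reduction to the first language and the second reduction to the second. The resulting instances have $N=j^{O(1)}$ and $k\log k=\Theta(j)$.

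Replacing $O(k\log k)$ by $o(k\log k)$ would decide these languages in space $2^{o(j)}$ and $2^{2^{o(j)}}$, respectively. This is a contradiction. ∎

**Remark.** The tableau in [1] keeps one renamed copy of each of $2^{O(k)}m$ annotated formulas. Read literally, this would decide satisfiability in space $2^{O(k)}m^{O(1)}$, which Theorem 3 excludes. The restriction step in [1] treats only copies with different sets of free names, whereas our reduction uses the same names in different orders. Our upper-bound proofs are independent of that construction.

### 5.4 Proof of Corollary 4

Membership in ExpSpace is proved in [3]. For hardness, use Variant I on finite words, and write $\Phi_1$ as $\forall p.\alpha$ by merging its universal quantifiers. Add companions for all propositions. Let $A$ accept the strings $\mathrm{code}_{\pi_0}(u)$ with $u\models\mathrm{Rail}$.

We construct a bar NFA $B$ as the product of two automata of polynomial size.

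The first checks that the header lies in $\hat\pi_0\hat S^{|S|}\hat zz$ and that all later letters lie in $\Delta$. It also checks that the length and barred positions are those of the code of some word satisfying Rail. All strings it accepts are closed.

The second accepts $\mathrm{code}_\pi(u)$ iff $u$ violates $\alpha$ under $p(\pi)$. It guesses which conjunct fails.

- For Count, it checks the first or last number, or guesses a position and a bit where the increment rule fails.
- For Frame, it needs a counter up to $\ell$, the previous tile and a constant number of flags.
- For Copy, it reads $p_j$ from the list $\pi$ in the field of $b_j$, by remembering the latest separator. It thereby evaluates Eq in each block with one further flag. It remembers the tile at the previous block where Eq held.

By the proof of Lemma 10(3), any string accepted by $B$ with pattern $\ulcorner u\urcorner$ equals $\mathrm{code}_\pi(u)$ for some $\pi$. Hence $[\![A]\!]\subseteq[\![B]\!]$ iff $\Phi_1$ is unsatisfiable.

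For local freshness, suppose $u\models\mathrm{Rail}$ and $\ulcorner u\urcorner\sqsubseteq[s]$, where $B$ accepts $s$. The bars of $s$ are those of the code of some $u'\models\mathrm{Rail}$. The argument for Lemma 10(1) gives $u\subseteq u'$, so $u=u'$. No bars were added, and thus $[s]=\ulcorner u\urcorner$. By Lemma 6, local and global inclusion coincide for $A$ and $B$. ∎
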